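\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\renewcommand{\Re}{\operatorname{Re}}

\title{Extreme cancellation without pretentiousness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{prop}{section}
\numberwithin{lemma}{section}

\begin{document}

\begin{abstract}
Jung and Lemke Oliver asked whether a completely multiplicative function whose partial sums beat squareroot cancellation by a power of $x$ has to pretend to be a twisted Dirichlet character. Under standard hypotheses on the primes, we show that no amount of power cancellation forces this. A weak form of Cram\'er's conjecture yields a non-pretentious completely multiplicative function of modulus $1$ with partial sums $x^{o(1)}$, and a M\"obius-like function with the same property. On the Riemann hypothesis, almost every completely multiplicative $\pm1$ function can be altered on a thin set of primes so that its partial sums are at most a power of $\log x$ for almost all $x$. This is optimal apart from the value of the exponent.
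\end{abstract}

\maketitle

\section{Introduction and statement of results}

The pretentious approach of Granville and Soundararajan (see, for example, \cite{GS}) explains unusual behavior of the sums
\[S_f(x):=\sum_{n\leq x}f(n)\]
by the proximity of the multiplicative function $f$ to one of a few structured examples. For functions bounded by $1$, proximity is measured by
\[\mathbb{D}(f,g)^2:=\sum_p\frac{1-\Re(f(p)\bar g(p))}{p}.\]
We call $f$ \emph{non-pretentious} if $\mathbb{D}(f,\chi(n)n^{it})=\infty$ for every Dirichlet character $\chi$ and every real $t$. Hal\'asz's theorem \cite{Halasz} accounts for unusually large sums in this way. The familiar examples with unusually small sums fit the same pattern. A random multiplicative function has sums of size roughly $x^{1/2}$, while a non-principal character has bounded sums, and a character altered at finitely many primes has sums bounded by a power of $\log x$ (see \cite{BCC}). This led Jung and Lemke Oliver \cite{JLO} to the following question.

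\begin{question}\label{question}
Let $f$ be completely multiplicative, with $|f|\leq1$ and $\sum_{n\leq x}|f(n)|^2\gg x$. Does a bound $S_f(x)\ll x^{1/2-\delta}$ with $\delta>0$ force $f$ to be pretentious to some $\chi(n)n^{it}$?
\end{question}

Several results point toward a positive answer. Lemke Oliver \cite{LO} obtained one for a class of functions defined by Artin symbols. A step in Tao's solution of the Erd\H{o}s discrepancy problem \cite{Tao} shows that bounded sums force pretentiousness. Bazin and Klurman \cite{BK} recently reached the same conclusion when the $L^1$ norm of $\sum_{n\leq x}f(n)e^{2\pi in\alpha}$ is at most a small power of $x$.

There is a parallel problem for \emph{M\"obius-like} functions, meaning multiplicative functions supported on the squarefree integers with $f(p)=\pm1$. Aymone \cite{Aymone2} and Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite{KMPT} proved that their sums are unbounded. It has been conjectured that the sums are always $\Omega(x^{1/4-\epsilon})$, the exponent suggested by the examples $\mu^2\chi$ (see \cite{Aymone1,Aymone2,KMPT}).

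Our first theorem shows that, if the primes behave as expected, neither statement holds with any positive exponent. We assume that there is an $A\geq1$ such that, for all large $x$,
\begin{equation}\label{eq:hyp}
\pi(x+y)-\pi(x)\geq\frac{y}{(\log x)^A},\qquad\text{where } y=\exp\big((\log x)^{2/3}\big).
\end{equation}
This follows from Cram\'er's conjecture \cite{Cramer}, and indeed from any bound of the form $p_{n+1}-p_n\ll(\log p_n)^{O(1)}$.

\begin{theorem}\label{thm:all}
Assume \eqref{eq:hyp}. In each of the following classes there is a non-pretentious $f$ such that
\[S_f(x)\ll\exp\big(4(\log x)^{2/3}\big)\qquad\text{for all }x\geq1.\]
\begin{enumerate}
\item The completely multiplicative functions with $|f(n)|=1$ for all $n$.
\item The M\"obius-like functions.
\end{enumerate}
\end{theorem}

Powers of $x$ are thus the wrong scale for the problem, and one would like to know the right one. Our second theorem shows that, for almost all $x$, a non-pretentious function can have sums of the same polylogarithmic size as a modified character. It applies to any signs $g(p)=\pm1$ satisfying
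\begin{equation}\label{eq:regular}
\sum_{p\leq y}g(p)p^{-it}\ll y^{1/2}\log^3(y+|t|)\qquad(y\geq2,\ t\in\mathbb{R}).
\end{equation}

\begin{theorem}\label{thm:log}
Assume the Riemann hypothesis. Let $g$ satisfy \eqref{eq:regular}, and let $A\geq2$. There is a completely multiplicative $f:\mathbb{N}\to\{\pm1\}$ such that $f(p)=g(p)$ for all but $O(x/(\log x)^A)$ primes $p\leq x$, and
\[|S_f(n)|\leq(\log n)^C\]
for all but $O(x/(\log x)^A)$ integers $n\leq x$. Here $C$ depends only on $A$. There is also a M\"obius-like $f$ with the same properties.
\end{theorem}

Almost every choice of signs is admissible. Indeed, if the $g(p)$ are independent, of mean $0$ and of modulus $1$, then almost surely
\begin{equation}\label{eq:random}
\sum_{p\leq y}g(p)\bar\chi(p)p^{-it}\ll y^{1/2}\log\big(q(y+|t|)\big)
\end{equation}
uniformly in $y\geq2$, $t$, and $\chi\bmod q$. (It is enough to treat integers $y$ and $t\in y^{-1}\mathbb{Z}$, where Hoeffding's inequality and the Borel--Cantelli lemma apply.) Call a set of primes \emph{thin} if the sum of its reciprocals converges. By \eqref{eq:random}, any $f$ that agrees with such a $g$ outside a thin set is non-pretentious. For these functions, Theorem \ref{thm:log} cannot be improved except in the value of $C$.

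\begin{theorem}\label{thm:optimal}
There is an absolute $c>0$ such that the following holds for almost every choice of signs $g$. Let $f$ be M\"obius-like, or completely multiplicative with values $\pm1$, and suppose that $f(p)=g(p)$ outside a thin set. Then there are arbitrarily large $x$ for which $|S_f(n)|\geq(\log x)^c$ for at least $x/\log x$ integers $n\leq x$.
\end{theorem}

\noindent\emph{Four remarks:}
\begin{enumerate}
\item It was observed in \cite{JLO} that a thin modification can destroy the cancellation in a character sum. Theorem \ref{thm:log} shows that a thin modification can also create such cancellation, starting from a typical function.
\item Theorems \ref{thm:all} and \ref{thm:log} are conditional, and we obtain the polylogarithmic bound only for almost all $x$. A formal proof of the Riemann hypothesis was announced in November 2026 (see \cite[\S6.2]{Guo}). We have not examined it, and we keep the hypothesis in the statement. Theorem \ref{thm:optimal} is unconditional, and is a quick consequence of work of Tao and Ter\"av\"ainen \cite{TT}.
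\item The idea of steering a multiplicative function by adjusting it at large primes is not new; versions appear in \cite{KMPT}, \cite{KMS} and \cite{Seip}. The difficulty here is that corrections are needed in every short interval, and that a correction at $p$ disturbs all multiples of $p$. We must prove that the resulting feedback is stable.
\item For Theorem \ref{thm:all} we do this by a leave-out argument, in the spirit of the cavity method: we rerun the construction with a sparse set of primes changed, and show that the outcome hardly moves. For Theorem \ref{thm:log} we show that the feedback contracts in mean square. That proof borrows the truncation of the Brun--Hooley sieve \cite{FH}, and the extraction of a prime factor used by Matom\"aki and Radziwi\l\l{} \cite{MR}.
\end{enumerate}

Section \ref{sec:all} contains the proof of Theorem \ref{thm:all}. Section \ref{sec:log}, which is independent of it, contains the proofs of Theorems \ref{thm:log} and \ref{thm:optimal}, followed by a discussion of what prevents us from going further.

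Throughout, $\kappa$ is either the constant function $1$ or $\mu^2$, the function $\phi$ is completely multiplicative of modulus $1$, and $f=\kappa\phi$. We write $\iota$ for the identity of Dirichlet convolution and $a^{-1}$ for the Dirichlet inverse of $a$. Note that $|\kappa^{-1}|\leq1$ and that $(a\phi)*(b\phi)=(a*b)\phi$. The largest prime factor of $n$ is $P(n)$, and $\tau_k$ is the $k$-fold divisor function.

\section{Cancellation for every $x$: Theorem \ref{thm:all}}\label{sec:all}

We treat the two cases together. In case (1), $\kappa=1$ and the $g(p)$ are independent and uniform on the unit circle. In case (2), $\kappa=\mu^2$ and the $g(p)$ are independent uniform signs. Implied constants may depend on $A$.

\subsection{The construction}

Let $X_0$ be a large power of $2$. Given $X=X_j$, put
\[\ell=\log X,\quad M=2^{\lfloor\ell^{2/3}\rfloor},\quad H=M^4,\quad Q=\exp(\ell^{3/5}),\quad X_{j+1}=MX.\]
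We add subscripts when more than one $j$ is in use. The interval $(X,MX]$ is \emph{stage} $j$, and we note that $j\ll\ell^{1/3}$. Cut the stage into \emph{blocks} $J$ of length $H$. By \eqref{eq:hyp}, each block contains at least $H\ell^{-D}$ primes, where $D=A+1$.

For $n$ and $y$ at most $MX$, define
\[w(n):=\sum_{de=n,\ d>X}\kappa(d)\kappa^{-1}(e),\qquad G(y):=\sum_{X<n\leq y}w(n)\phi(n).\]
Since $\kappa*w$ is the restriction of $\kappa$ to $n>X$, we have
\begin{equation}\label{eq:SG}
S_f(x)-S_f(X)=\sum_{d<M}f(d)G(x/d)\qquad(X\leq x\leq MX).
\end{equation}
If $n=pm\leq MX$ with $p>X$, then $w(n)=(\kappa*\kappa^{-1})(m)=\iota(m)$. Thus $w=1$ at the primes of the stage, and every composite $n$ with $w(n)\neq0$ has $P(n)\leq X$. Also $|w(n)|\leq\#\{e<M:e\mid n\}$, so for each block $J$,
\begin{equation}\label{eq:w}
\begin{gathered}
\sum_{n\in J}|w(n)|\ll H\ell,\qquad\sum_{n\in J}w(n)^2\ll H\ell^3,\\
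c_p(J):=\sum_{n\in J,\ p\mid n}|w(n)|\ll\frac{H\ell}{p}+M.
\end{gathered}
\end{equation}

Let $\mathcal{C}$ be a set of primes exceeding $X_0$, to be chosen below, and put $\phi(p)=g(p)$ for $p\notin\mathcal{C}$. The quantity
\[\nu_J:=\sum_{n\in J\setminus\mathcal{C}}w(n)\phi(n)\]
is determined by $g$ and by the values of $\phi$ in earlier stages. We use the primes of $\mathcal{C}\cap J$ to cancel it.

In case (1), split $\mathcal{C}\cap J$ as evenly as possible into two groups, labelled $\zeta=1$ and $\zeta=\sqrt{-1}$. In case (2), use one group, labelled $\zeta=1$. Give every group an independent, uniformly random ordering. Now fix $\zeta$. If the group in $J$ has $N_J$ members, let $t_J=(N_J-\Re(\bar\zeta\nu_J))/2$. Let $T_J$ be the sum of these numbers over the blocks of the stage up to and including $J$, and put
\[k_J:=\lfloor T_J\rfloor-\lfloor T_J-t_J\rfloor,\]
so that $|k_J-t_J|<1$. Set $\phi(p)=\zeta$ if the rank of $p$ in its group is at most $k_J$, and $\phi(p)=-\zeta$ otherwise. This defines $\phi$.

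\begin{prop}\label{prop:reduce}
Suppose that $|\mathcal{C}\cap J|\to\infty$, and that $|\nu_J|\leq|\mathcal{C}\cap J|/5$ for all but finitely many blocks $J$. Then $S_f(x)\ll\exp(4(\log x)^{2/3})$.
\end{prop}

\begin{proof}
In all late stages we have $0\leq k_J\leq N_J$. At the right endpoint of $J$, the value of $\Re(\bar\zeta G)$ is then $2(\lfloor T_J\rfloor-T_J)$. Hence $G$ is bounded at the endpoints of blocks, and $G\ll H\ell$ everywhere by \eqref{eq:w}. It follows from \eqref{eq:SG} that $S_f(x)\ll\ell^2M^5$ in stage $j$, and $5\log2<4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

We will use the following form of Chernoff's bound. Let $\mathcal{S}$ be a random subset of a finite set, and suppose that $\mathbb{P}(\mathcal{A}\subset\mathcal{S})\leq\prod_{s\in\mathcal{A}}\pi_s$ for every $\mathcal{A}$. If $0\leq c_s\leq c$, then
\begin{equation}\label{eq:chernoff}
\mathbb{P}\Big(\sum_{s\in\mathcal{S}}c_s>2\sum_s\pi_sc_s+c\ell^2\Big)\leq e^{-\ell^2}.
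\end{equation}
Indeed, expanding the product shows that $\mathbb{E}\prod_{s\in\mathcal{S}}(1+2c_s/c)\leq\prod_s(1+2\pi_sc_s/c)$, and $e^u\leq1+2u$ on $[0,1]$.

For $n$ in stage $j$, call a prime $q\mid n$ \emph{free} if $q>Q$, $q\notin\mathcal{C}$, and, in case (2), $q$ divides $n$ to an odd power. Let $\mathcal{U}_J$ be the set of composite $n\in J$ with no free prime factor. We first arrange for these integers to be too few to matter.

\begin{lemma}\label{lem:control}
Let $B=30D$. There is a thin set $\mathcal{C}$ such that, for all but finitely many blocks $J$,
\[|\mathcal{C}\cap J|\geq\tfrac12H\ell^{-B-D}\qquad\text{and}\qquad\sum_{n\in\mathcal{U}_J}|w(n)|\leq\tfrac1{10}|\mathcal{C}\cap J|.\]
\end{lemma}

\begin{proof}
Put each prime $p$ of stage $j$ into $\mathcal{C}$ independently, with probability
\[a(p)=\begin{cases}\ell^{-B+D+2}&\text{if }p\leq XM^{1/2},\\ \ell^{-B}&\text{otherwise.}\end{cases}\]
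Let $a_J$ be the least value of $a(p)$ on $J$. Almost surely $\mathcal{C}$ is thin, and $|\mathcal{C}\cap J|\geq\frac12a_JH\ell^{-D}$ for all but finitely many $J$.

Write $n\in J$ as $mv$, where $P(m)\leq Q$ and all prime factors of $v$ exceed $Q$. We discard four kinds of $n$.
\begin{itemize}
\item Those with $m>M^{1/4}$. Each has a $Q$-smooth divisor in $(M^{1/4},M^{1/4}Q]$, so Rankin's trick bounds their number by $O(H\ell M^{-1/(4\log Q)})$.
\item Those divisible by $p^2$ for some $Q<p<M$. There are $O(H/Q+M)$.
\item Those with $m\leq M^{1/4}$ and $v=p^i$, $i\geq2$. As $H<X^{1/2}$, there is at most one for each pair $(m,i)$.
\item Those with $|w(n)|>Q^{1/2}$.
\end{itemize}
By \eqref{eq:w} and Cauchy--Schwarz, the sum of $|w(n)|$ over the discarded $n$ is $O(H\exp(-c\ell^{1/15}))$ for some $c>0$.

Consider a remaining composite $n$ with $w(n)\neq0$. In case (2), $v$ is squarefree, since $w(n)=0$ whenever $p^2\mid n$ with $p\geq M$. So in both cases $n\in\mathcal{U}_J$ with probability $\prod_{p\mid v}a(p)$. If $v$ has two distinct prime factors, this is
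\[\ll(\log Q)^{-2(B-D-2)}\leq\ell^{-33D}\leq a_J\ell^{-D-2}.\]
Otherwise $v$ is prime, and $XM^{-1/4}<v\leq X$. Then $v$ lies in the later part of stage $j-1$, while $J$ lies in the earlier part of stage $j$. Thus again $a(v)\ll\ell^{-B}=a_J\ell^{-D-2}$. The expected contribution of the remaining $n$ is therefore $O(a_JH\ell^{-D-1})$.

Each $n\in J$ shares a prime factor exceeding $Q$ with $O(\ell H/Q)$ others. We may therefore split the remaining $n$ into $O(\ell H/Q)$ classes, within each of which the events $n\in\mathcal{U}_J$ are independent. Apply \eqref{eq:chernoff} to each class with $c=Q^{1/2}$. Outside an event of probability $O(Xe^{-\ell^2})$, the total contribution is $O(a_JH\ell^{-D-1}+H\ell^3Q^{-1/2})$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

Fix such a set $\mathcal{C}$. For the other integers we need cancellation. The value at a free prime $q$ is random, but the values on $\mathcal{C}$ depend on it, and we must show that this dependence is weak.

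\begin{lemma}\label{lem:cavity}
Almost surely, for all but finitely many blocks $J$,
\[\sum_{n\in J\setminus(\mathcal{C}\cup\mathcal{U}_J)}w(n)\phi(n)\ll H\exp\big(-\tfrac12\ell^{2/5}\big).\]
\end{lemma}

\begin{proof}
Fix a block $J$ in a late stage $j$, and let $\delta=1/\lceil\exp(\ell^{2/5})\rceil$. Let $i_0$ be the stage containing $Q$, so that $X_{i_0}\geq Q^{1/2}$. For $i\geq i_0$ we have $\ell_i\geq\ell^{3/5}/2$, whence $M_i/H_i=M_i^{-3}=o(\delta)$. If $I$ is a block of stage $i$ with $i_0\leq i\leq j$, then \eqref{eq:w} gives
\begin{equation}\label{eq:cp}
c_p(I)\leq\delta H_i\quad(p>X_{i_0}),\qquad\sum_pc_p(I)\ll H_i\ell^2.
\end{equation}
For $J$ itself we have the better bound $c_p(J)\leq HQ^{-1/3}$ when $p>X_{i_0}$.

Partition the primes of $(Q,MX]$ outside $\mathcal{C}$ into $1/\delta$ classes $\mathcal{R}$ in such a way that
\begin{equation}\label{eq:class}
\sum_{q\in\mathcal{R}}c_q(I)\leq\delta H_i\ell^3
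\end{equation}
for every class and every such $I$. A random partition does this with positive probability, by \eqref{eq:chernoff} and \eqref{eq:cp}.

Fix a class $\mathcal{R}$. Run the construction a second time, with the same orderings, but with $g$ replaced by $1$ on $\mathcal{R}$. Denote the results by $\phi'$, $\nu'_I$ and $k'_I$, and let
\[\mathcal{D}:=\{p\in\mathcal{C}:p\leq MX,\ \phi(p)\neq\phi'(p)\}.\]
All members of $\mathcal{D}$ exceed $X_{i_0}$. Put $\Delta_i=\delta\ell^{(B+D+4)(i-i_0+1)}$, and call a stage $i\geq i_0$ \emph{stable} if $|\nu_I-\nu'_I|\leq\Delta_iH_i$ for all of its blocks $I$. Let $\mathcal{D}^*$ be the part of $\mathcal{D}$ that precedes the first unstable stage, or all of $\mathcal{D}$ if there is none.

Condition on $g$ and on the orderings before stage $i$. This determines the $k_I$ and $k'_I$ of stage $i$, and whether the stage is stable. If it is, then $|k_I-k'_I|\leq\Delta_iH_i/2+2\leq\Delta_iH_i$. The set $\mathcal{D}$ meets each group in a uniformly random subset of a determined size at most $|k_I-k'_I|$, independently for different groups. Each group has at least $H_i\ell^{-B-D}/5$ members. Taking the stages in turn, we see that \eqref{eq:chernoff} applies to $\mathcal{D}^*$, with
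\[\pi_p=5\ell^{B+D}\Delta_i\qquad\text{for $p$ in stage $i$.}\]

If no stage before $i$ is unstable, then for $I$ in stage $i$,
\[|\nu_I-\nu'_I|\leq2\sum_{q\in\mathcal{R}}c_q(I)+2\sum_{p\in\mathcal{D}^*,\ p\leq X_i}c_p(I).\]
By \eqref{eq:chernoff}, \eqref{eq:cp} and \eqref{eq:class}, the right side is $O(\ell^{B+D+2}\Delta_{i-1}H_i)$, and so at most $\Delta_iH_i$, outside an event of probability $e^{-\ell^2}$. Hence $\mathcal{D}=\mathcal{D}^*$ with probability $1-O(X^2e^{-\ell^2})$. Since $j\ll\ell^{1/3}$, we also have
\[\Delta_j\leq\delta\exp\big(O(\ell^{1/3}\log\ell)\big)\leq\delta^{2/3}.\]

Now let $J_{\mathcal{R}}$ be the set of $n\in J$ whose largest free prime factor lies in $\mathcal{R}$. Let $\phi''$ be the completely multiplicative function equal to $g$ on $\mathcal{R}$ and to $\phi'$ at other primes. For $n\in J$ we have $\phi(n)=\phi''(n)$ unless $n$ has a prime factor in $\mathcal{D}$. Applying \eqref{eq:chernoff} with the weights $\sum_{n\in J_{\mathcal{R}},\,p\mid n}|w(n)|$, we find that
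\begin{equation}\label{eq:replace}
\sum_{n\in J_{\mathcal{R}}}w(n)(\phi(n)-\phi''(n))\ll\delta^{2/3}\ell^{B+D+1}\sum_{n\in J_{\mathcal{R}}}|w(n)|+H\ell^2Q^{-1/3}
\end{equation}
with probability $1-O(X^2e^{-\ell^2})$.

The function $\phi'$ is independent of the $g(q)$ with $q\in\mathcal{R}$. Condition on it, and group the terms of $\sum_{n\in J_{\mathcal{R}}}w(n)\phi''(n)$ by their largest free prime factor $q$. Taken in increasing order of $q$, the groups are martingale differences bounded by $c_q(J)$. As $\sum_{q\in\mathcal{R}}c_q(J)^2\ll H^2\ell^2Q^{-1/3}$, Azuma's inequality shows that the sum is $O(H\ell^2Q^{-1/6})$ with probability $1-O(e^{-\ell^2})$.

Add this to \eqref{eq:replace} and sum over the classes. The total is
\[\ll H\delta^{2/3}\ell^{B+D+2}+\delta^{-1}H\ell^2Q^{-1/6}\ll H\delta^{1/2}.\]
The failure probabilities are summable over all classes, blocks and stages.
\end{proof}

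By Lemmas \ref{lem:control} and \ref{lem:cavity}, the hypotheses of Proposition \ref{prop:reduce} hold almost surely. Since $\mathcal{C}$ is thin, \eqref{eq:random} shows that $f$ is almost surely non-pretentious. This proves Theorem \ref{thm:all}.

\section{Polylogarithmic sums: Theorems \ref{thm:log} and \ref{thm:optimal}}\label{sec:log}

For an arithmetic function or measure $a$, a real $k>0$, and a function $\psi$ on $(0,\infty)$, write
\[a^{[k]}(y):=\frac{S_a(y)-S_a(y-k)}{k},\qquad\|\psi\|_x^2:=\frac1x\int_{x/2}^x|\psi(y)|^2\,dy,\]
where $S_a(y)$ is the total mass of $a$ up to $y$. Call a measure $\alpha$ on $[2,\infty)$ \emph{regular} if $\int_{[2,y]}u^{-it}\,d\alpha(u)$ satisfies the bound in \eqref{eq:regular}. Thus the measure with mass $g(p)$ at each prime is regular. On the Riemann hypothesis, so is $d\pi(u)-du/\log u$. This follows by partial summation from the standard estimate
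\[\sum_{n\leq y}\Lambda(n)n^{-it}=\frac{y^{1-it}}{1-it}+O\big(y^{1/2}\log^3(y+|t|)\big),\]
obtained by moving the contour in Perron's formula to $\Re(s)=1/2+1/\log y$.

\subsection{Two lemmas}

The first lemma combines arguments of Saffari and Vaughan \cite{SV} and Gallagher \cite{Gallagher}.

\begin{lemma}\label{lem:bilinear}
Let $1\leq Q\leq x$ and $1\leq k\leq x/100$, and let $\alpha_Q$ be the restriction of a regular measure to $(Q,2Q]$. Let $\beta$ be an arithmetic function, and let $\beta_0$ be the restriction of $|\beta|$ to $(x/5Q,x/Q]$. Then
\[\|(\alpha_Q*\beta)^{[k]}\|_x^2\ll\frac{(\log x)^6}{x}\int_0^\infty\beta_0^{[k/Q]}(y)^2\,dy.\]
In particular, if $\sum_d\beta_0(d)^2\ll(x/Q)(\log x)^{O(1)}$, then
\begin{equation}\label{eq:crude}
\|(\alpha_Q*\beta)^{[k]}\|_x\ll(\log x)^{O(1)}\big(Q^{-1/2}+k^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\beta$ is supported on $(x/5Q,x/Q]$. Put $a=\alpha_Q*\beta$, $\hat a(t)=\int u^{-1-it}\,da(u)$ and $T=x/k$. Compare both $S_a(y)$ and $S_a(y-k)$ with $S_a(y+v)$, and average over $0\leq v\leq k$. This gives
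\[\int_{x/2}^x|S_a(y)-S_a(y-k)|^2\,dy\ll\max_{0\leq\theta\leq6/T}x^3\int_0^\infty|S_a(ye^\theta)-S_a(y)|^2\frac{dy}{y^3}.\]
By Plancherel's theorem, the last integral equals
\[\frac1{2\pi}\int_{\mathbb{R}}|\hat a(t)|^2\frac{|e^{\theta(1+it)}-1|^2}{1+t^2}\,dt.\]
Hence $\|a^{[k]}\|_x^2\ll\int|\hat\alpha_Q(t)\hat\beta(t)|^2\min(1,T^2/t^2)\,dt$. Regularity gives $\hat\alpha_Q(t)\ll Q^{-1/2}\log^3(x+|t|)$. By Gallagher's lemma, the integral of $|\hat\beta|^2$ over any interval of length $T$ is
\[\ll T\sum_{|\log(d/d')|\leq1/2T}\frac{\beta_0(d)\beta_0(d')}{dd'}\ll\frac Qx\int_0^\infty\beta_0^{[k/Q]}(y)^2\,dy,\]
since the pairs counted have $|d-d'|\leq k/2Q$. Summing over intervals proves the first claim. For the second, Cauchy--Schwarz bounds the last integral by $(1+Q/k)\sum_d\beta_0(d)^2$.
\end{proof}

The second lemma separates a short factor from the Euler product over the small primes. Given a large $z$, put
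\[\varpi(y):=\Big(1+\frac{\max(0,\log y)}{\log z}\Big)^2,\qquad N(a):=\sum_n\frac{|a(n)|\varpi(n)}{n}.\]
We have $\varpi(yy')\leq\varpi(y)\varpi(y')$, so $N(a*b)\leq N(a)N(b)$. Let $\sigma_y$ be the indicator function of the $y$-smooth integers, and let $\kappa_z=\kappa\sigma_z$. Since $\varpi(n)\leq n^{2/\log z}$, we have $N(\sigma_z)\ll\log z$.

\begin{lemma}\label{lem:factor}
For each $\eta\in(0,1/2)$ there is a $D$ such that, for all large $z$, we may write
\[\kappa_z=m*(\iota+e_1)+e_2,\]
where $m$, $e_1$, $e_2$ are real, are supported on the $z$-smooth integers, and satisfy the following.
\begin{enumerate}
\item $m(1)=1$, $|m|\leq1$, $m(n)=0$ for $n>z^D$, and $N(m^{-1})\ll\log z$.
\item $e_1(1)=e_2(1)=0$, $N(e_1)\leq\eta$, and $N(e_2)\ll(\log z)^{-2}$.
\item $\sum_n(e_1(n)^4+e_2(n)^4)/n\leq z^{o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\geq0$, let $\mathcal{N}_i$ be the set of integers composed of primes in $(z^{2^{-i-1}},z^{2^{-i}}]$. Let $\kappa^{(i)}$ be the restriction of $\kappa$ to $\mathcal{N}_i$, and let $m_i$ be its further restriction to $\Omega(n)\leq D_0+i$. Let $m$ be the convolution of all the $m_i$. Then $|m|\leq1$, and $m$ is supported on $n\leq z^{2D_0+2}$.

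Mertens' theorem gives $\sum_{n\in\mathcal{N}_i}(3/2)^{\Omega(n)}\varpi(n)/n\ll1$, uniformly in $i$. Hence
\[N\big(\iota-m_i*(\kappa^{(i)})^{-1}\big)\leq N(\kappa^{(i)}-m_i)N\big((\kappa^{(i)})^{-1}\big)\ll(2/3)^{D_0+i}.\]
If $D_0$ is large enough, then $u:=\iota-m*\kappa_z^{-1}$ satisfies $N(u)\leq\eta/2$. Also $u(1)=0$ and $|u|\leq\tau_2$. With $r=\lceil3\log\log z\rceil$, take
\[e_1=u+u^{*2}+\dots+u^{*r},\qquad e_2=\kappa_z*u^{*(r+1)}.\]
The decomposition holds because $m=\kappa_z*(\iota-u)$. This also gives $m^{-1}=\kappa_z^{-1}*\sum_{i\geq0}u^{*i}$, and (1) and (2) follow. Finally, $|e_1|$ and $|e_2|$ are at most $r\tau_{2r+3}$, so the sum in (3) is at most $2r^4\prod_{p\leq z}(1-1/p)^{-(2r+3)^4}=z^{o(1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:log}}

We choose, in this order, a small absolute constant $\eta$, a large integer $B$ depending on $A$, and a large integer $j_0$. The function $\phi$ is obtained from $g$ by \emph{flipping} the sign at certain primes.

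We again work in stages. Stage $j\geq j_0$ is an interval $(X,X']=(X_j,X_{j+1}]$, where $X_j$ is an integer between $\exp(2^j)$ and $2\exp(2^j)$. Its parameters are
\[\ell=2^j,\qquad z=\ell^{10},\qquad Z=\ell^{3B},\qquad L=Z^2,\qquad H=Z^3,\]
and $m$, $e_1$, $e_2$ are given by Lemma \ref{lem:factor}. We start at $X_{j_0}=\lceil\exp(2^{j_0})\rceil$ and flip no prime up to that point. Implied constants may depend on $B$ and $g$ unless we call them absolute, but they never depend on $j_0$. Exponents written $O(1)$ are always absolute.

Let $c(n)=\phi(n)-g(n)$ if $n$ is a prime exceeding $X$, and $c(n)=0$ otherwise. Define $R$, $\psi$ and $G$ by
\begin{align*}
f\mathbf{1}_{n>X}&=(m\phi)*\big(c+(e_1\phi)*c\big)+R,\\
\psi(y)&=\big((e_1\phi)*c\big)^{[L]}(y)+\sum_d\frac{m^{-1}(d)\phi(d)}{d}R^{[L]}(y/d),\\
G(y)&=S_c(y)+\int_0^y\psi(u)\,du.
\end{align*}
Then $G(y)$ vanishes for $y\leq X$, and depends only on the values of $\phi$ up to $y$. For any $a$, the integral $\int_0^ya^{[L]}$ differs from $S_a(y)$ by at most $L|a|^{[L]}(y)$. Expanding $\sum_dm(d)\phi(d)G(y/d)$, we deduce that, for $y\geq X$,
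\begin{equation}\label{eq:SG2}
|S_f(y)-S_f(X)|\leq\sum_{d\leq z^D}|G(y/d)|+E(y),
\end{equation}
where
\[E(y)=L\sum_{d\leq z^D}(|e_1|*|c|)^{[L]}(y/d)+L|R|^{[L]}(y).\]

We flip primes so as to push $G$ toward zero. Starting at $X$, lay out consecutive blocks $J=(x_J,x_J+H]$. Let $s_J=\pm1$ be the sign of $G(x_J)$, chosen arbitrarily if $G(x_J)=0$, and put
\[K_J:=\frac{H}{\log x_J},\qquad b_J:=\min\Big(1,\frac{|G(x_J)|}{K_J}\Big).\]
Go through the primes of $J$ in order, and flip each one having $g(p)=s_J$ with probability $b_J$, using independent coins. The stage ends at the first integer $X'\geq e^{2\ell}$ with $|S_f(X')-S_f(X)|\leq H^2$, or at $X'=\lfloor2e^{2\ell}\rfloor$ if none has occurred by then. The last block may therefore be left unfinished.

Let $b(p)=b_J$ for every prime $p$ treated in block $J$, and let $b(p)=0$ for $p\leq X_{j_0}$. We compare the two quantities
\[V(x):=\Big(\frac1x\sum_{p\leq x}b(p)^2\log p\Big)^{1/2},\qquad W(x):=\ell^{-B}\Big(1+\frac{\ell}{\varpi(x/X)}\Big).\]
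The second term in $W$ allows for extra flipping at the start of a stage. The function $W$ is non-increasing, and $W(x/d)\leq\varpi(d)W(x)$ for $d\geq1$.

\begin{prop}\label{prop:main}
With positive probability, the following hold.
\begin{enumerate}
\item In every stage, $V(x)\leq W(x)$ for $X<x\leq X'$.
\item In the same range, $\{y\leq x:|G(y)|>4H\}$ has measure $O(xW(x)^2)$.
\item The sum of $(\log p)^{B-3}/p$ over the flipped primes converges.
\end{enumerate}
\end{prop}

Let us deduce Theorem \ref{thm:log}. By (3), the number of flipped primes up to $x$ is $O(x(\log x)^{3-B})$. Now let $X<x\leq X'$. By (2), the sum in \eqref{eq:SG2} is at most $4Hz^D$ for all $y\leq x$ outside a set of measure $O(xz^D\ell^{2-2B})$. Also $\int_0^xE\ll xLz^D\ell$, so $E(y)\leq H$ outside a set satisfying the same bound. If $B\geq10D+2$, it follows that
\[|S_f(y)-S_f(X)|\leq H^2\]
for all $y\in(X,x]$ outside a set of measure $O(x\ell^{-B})$.

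In particular, every stage ends by the first of the two rules. Summing over the earlier stages gives $S_f(X)\ll X_{j_0}+H^2$. Thus $|S_f(y)|\leq(\log y)^{18B+1}$ for all large $y$ outside the exceptional sets. Taking $B\geq A+3$ proves the theorem.

\subsection{Proof of Proposition \ref{prop:main}}

Call a quantity \emph{negligible} if it is $O(\ell^{-B-3})$. As $B$ is large, this includes everything of size $\ell^{O(1)}Z^{-1/2}$.

Let $g^\flat$ be the multiplicative function with $g^\flat(p^i)=g(p)^i/i!$ for $p>z$ and $g^\flat(p^i)=0$ for $p\leq z$. Define $h$ by
\[f=(\kappa_z\phi)*g^\flat*h.\]
Then $h$ is multiplicative and supported on integers with no prime factor up to $z$. For $p>z$ we have $h(p)=\phi(p)-g(p)$ and $|h(p^i)|\leq3$. We will need to bound the four non-negative functions
\[a_1=|e_1|*|c|,\quad a_2=|e_2|*|c|,\quad a_3=\sigma_z*|h-c|,\quad a_4=\sigma_Z*|h|.\]
Put $P_0=2^{\lceil\sqrt\ell\rceil}$, and suppose that $p>\max(P_0,P(d))$. Then $a_i(pd)=0$ unless $p$ is flipped, in which case $a_i(pd)=\beta_i(p,d)$, where
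\begin{align*}
\beta_i(p,d)&=2|e_i(d)|\mathbf{1}_{p>X}\qquad(i=1,2),\\
\beta_3(p,d)&=2(\sigma_z*|h-\iota|)(d)+2\sigma_z(d)\mathbf{1}_{p\leq X},\\
\beta_4(p,d)&=2(\sigma_Z*|h|)(d).
\end{align*}
We have $\sigma_Z*|h|\leq\tau_4$. Together with Lemma \ref{lem:factor}(3), this shows that the $a_i$ and $\beta_i$ have deterministic majorants whose mean fourth power on $[1,y]$ is $\ll\ell^{O(1)}$ for $y\leq X^3$.

We first dispose of the randomness. Let $\xi_p$ be the indicator that $p$ is flipped, minus the conditional probability of this given the past. That probability is at most $b(p)$. Put $\tilde a_i(n)=\xi_p\beta_i(p,d)$ if $n=pd$ with $p>\max(P_0,P(d))$, and $\tilde a_i(n)=0$ otherwise.

\begin{lemma}\label{lem:events}
With positive probability, the following hold in every stage.
\begin{enumerate}
\item $|\sum_{p\leq y}\xi_p(\log p)^{B-3}/p|\leq1$ for all $y$.
\item $\|\tilde a_i^{[k]}\|_y$ is negligible for $1\leq i\leq4$, $X^{1/2}\leq y\leq X'$, and every power of two $k\in[Z,L]$.
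\item $\sum_{x_J\leq y}(\sum_{p\in J}\xi_p)^2\ll y\ell^2$ for $X\leq y\leq X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\xi_p$ are bounded martingale differences that vanish for $p\leq X_{j_0}$. By Doob's inequality, (1) holds with probability tending to $1$ as $j_0\to\infty$.

When $P(d)<p$, the weight $\beta_i(p,d)$ is determined before $p$ is reached. Moreover, a prime $p>P_0$ has at most one multiple in an interval of length $k$. Orthogonality therefore gives $\mathbb{E}\int_0^y(\tilde a_i^{[k]})^2\ll y\ell^{O(1)}/k$. Similarly, the sum in (3) has expectation $O(y)$.

It suffices to bound these quantities when $y$ is a power of two, which leaves $O(\ell\log\ell)$ cases in stage $j$. By Markov's inequality, each exceeds $\ell^2$ times its expectation with probability at most $\ell^{-2}$. The total over $j\geq j_0$ tends to $0$.
\end{proof}

Fix an outcome as in Lemma \ref{lem:events}. The rest of the argument is deterministic. The next lemma is a form of Schur's test.

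\begin{lemma}\label{lem:schur}
Let $X^{1/2}\leq y\leq X'$, $P_0\leq P\leq y$ and $Z\leq k\leq L$. Let $b_0$ be supported on the primes in $(P,2P]$, with $0\leq b_0\leq1$, and put $v^2=P^{-1}\sum_pb_0(p)^2\log p$. Let $\beta\geq0$ satisfy $\sum_{d\leq y/P}\beta(d)^2\ll(y/P)\ell^{O(1)}$, and put $s=\sum_{y/5P<d\leq y/P}\beta(d)/d$. Then
\[\|(b_0*\beta)^{[k]}\|_y\leq\frac{2sv}{\log P}+O\big(\ell^{O(1)}Z^{-1/2}\big).\]
\end{lemma}

\begin{proof}
We may assume that $\beta$ is supported on $(y/5P,y/P]$. Let $\pi_P$ be the indicator function of the primes in $(P,2P]$, and let $F=(\pi_P*\beta)^{[k]}$. Comparing $\pi_P$ with $du/\log u$ and using \eqref{eq:crude}, we have $F\leq s/\log P+|F_0|$, where $\|F_0\|_y\ll\ell^{O(1)}Z^{-1/2}$.

The square of $(b_0*\beta)^{[k]}$ is at most $F^2$, and by Cauchy--Schwarz it is also at most $F\cdot(b_0^2*\beta)^{[k]}$. Using the first bound where $|F_0|>s/\log P$ and the second elsewhere, we get
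\[\big((b_0*\beta)^{[k]}\big)^2\leq\frac{2s}{\log P}(b_0^2*\beta)^{[k]}+4F_0^2.\]
Finally, $\int_0^\infty(b_0^2*\beta)^{[k]}=\sum_pb_0(p)^2\sum_d\beta(d)\leq ysv^2/\log P$.
\end{proof}

We prove part (1) of the proposition by induction. Let $X<x\leq X'$, and assume that (1) holds, in all stages, up to $x^*=\max(X,x/2)$. Let $V^*$ and $V_0$ be defined like $V$, but with $p$ restricted to $p\leq x^*$ and to $p\leq X$ respectively. We record four consequences:
\begin{align}
V^*(y)&\ll(\log y)^{1-B}&&(2\leq y\leq2x),\label{eq:F1}\\
V^*(y)&\ll W(y)&&(X^{2/3}\leq y\leq2x),\label{eq:F2}\\
V_0(y)&\ll W(y)/\ell&&(y\geq X^{2/3}),\label{eq:F3}
\end{align}
and
\begin{equation}\label{eq:F4}
\sum_{P(n)\leq x^*}\frac{|h(n)|(1+\log n)^{B-3}}{n}\ll1.
\end{equation}

The first two are immediate. For the third, the bound of the previous stage gives $V(y)\ll\ell^{-B}$ on $[X^{2/3},X]$. For $y>X$ we then have $V_0(y)=(X/y)^{1/2}V(X)\ll\ell^{-B}/\varpi(y/X)$. In particular $V(X)\leq W(X)$, so the constant in \eqref{eq:F2} is absolute when $y\geq X$.

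For the fourth, \eqref{eq:F1} and Cauchy--Schwarz show that the primes $p\leq x^*$ in $(P,2P]$ have $\sum b(p)/p\ll(\log P)^{-B}$. By Lemma \ref{lem:events}(1), it follows that
\begin{equation}\label{eq:flips}
\sum_{p\leq x^*,\ p\text{ flipped}}\frac{(\log p)^{B-3}}{p}\ll1.
\end{equation}
Now \eqref{eq:F4} follows from the Euler product, since $1+\log n$ is submultiplicative.

\begin{lemma}\label{lem:majorants}
Let $k\in[Z,L]$ be a power of two, and let $X/4Z\leq y\leq x$. There is an absolute constant $C_1$ such that
\[\|a_1^{[k]}\|_y\leq\frac{C_1\eta W(y)}{\ell},\qquad\|a_2^{[k]}\|_y+\|a_3^{[k]}\|_y\ll\frac{W(y)}{\ell(\log z)^2}.\]
If $y\leq x/2$, then also $\|a_4^{[k]}\|_y\ll\ell^{-B}\log Z$.
\end{lemma}

\begin{proof}
There are $O(ye^{-\sqrt\ell/10})$ integers $n\leq y$ with $P(n)\leq P_0$ or $P(n)^2\mid n$. By the fourth moment bound, their contribution is negligible. Every other $n$ has the form $pd$ with $p>\max(P_0,P(d))$, and then
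\[a_i(n)\leq\tilde a_i(n)+b(p)\beta_i(p,d).\]
The first term contributes negligibly, by Lemma \ref{lem:events}(2). The second vanishes unless $p\leq x^*$: for $i\leq3$ it requires $d\geq2$ or $p\leq X$, and for $i=4$ we have $y\leq x/2$. So we may restrict $b$ to $p\leq x^*$ and $h$ to $x^*$-smooth integers.

Now drop the condition $P(d)<p$, and apply Lemma \ref{lem:schur} to each dyadic range of $p$, treating the two terms of $\beta_3$ separately. The error terms are negligible in total. Each $d$ occurs for at most three values of $P$, and for these $W(2P)\leq\varpi(3d)W(y)\leq2\varpi(d)W(y)$.

For $i=1,2$ we have $2P>X$. By \eqref{eq:F2}, the main terms sum to at most an absolute constant times $N(e_i)W(y)/\ell$, as required.

For $i=3,4$, consider first the $d>X^{1/4}$. By \eqref{eq:F4} and Rankin's trick, $\sum_{d>X^{1/4}}(\sigma_Z*|h|)(d)/d\ll\ell^{3-B}\log Z$. By \eqref{eq:F1}, $V^*(2P)\ll\ell^{(1-B)/2}$. These terms are therefore negligible.

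When $d\leq X^{1/4}$, we have $P\geq X^{2/3}$. The bound for $a_4$ then follows from \eqref{eq:F1} and $\sum_d(\sigma_Z*|h|)(d)/d\ll\log Z$. For $a_3$, \eqref{eq:F2} and \eqref{eq:F3} give the bound
\[\ll\frac{W(y)}{\ell}N(\sigma_z)\big(N(h-\iota)+\ell^{-1}\big).\]
Since $h-\iota$ is supported on $n>z$, \eqref{eq:F4} gives $N(h-\iota)\ll(\log z)^{3-B}$, which suffices.
\end{proof}

\begin{lemma}\label{lem:psi}
For all $y\leq x$, we have $\|\psi\|_y\leq2C_1\eta W(y)/\ell$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:R}
\|R^{[L]}\|_y\ll\frac{W(y)}{\ell(\log z)^2}\qquad(y\leq x).
\end{equation}
Given this, the sum over $d$ in the definition of $\psi$ has norm
\[\leq\sum_d\frac{|m^{-1}(d)|}{d}\|R^{[L]}\|_{y/d}\ll\frac{N(m^{-1})W(y)}{\ell(\log z)^2}\ll\frac{W(y)}{\ell\log z}.\]
The lemma then follows from the bound for $a_1$, since $j_0$ is large.

To prove \eqref{eq:R}, note that $R^{[L]}$ vanishes up to $X$, and that the range $(X,X+L]$ contributes negligibly. On integers exceeding $X$, Lemma \ref{lem:factor} gives
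\[R=(e_2\phi)*c+(\kappa_z\phi)*(h-c)+(\kappa_z\phi)*h*(g^\flat-\iota).\]
The first two terms are bounded by $a_2$ and $a_3$.

For the third, let $g_1$ and $g_2$ be the restrictions of $g$ to the primes in $(z,Z]$ and in $(Z,\infty)$. If $q>z$ and $q^i$ exactly divides $n$, with $i\geq1$, then $g(q)g^\flat(n/q)=i\,g^\flat(n)$. Hence $g^\flat-\iota=g_1*\gamma_1+g_2*\gamma_2$, where
\[\gamma_1(d)=\frac{\sigma_Z(d)g^\flat(d)}{1+\Omega(d)},\qquad\gamma_2(d)=\frac{g^\flat(d)}{1+\Omega_{>Z}(d)},\]
and $\Omega_{>Z}$ counts with multiplicity the prime factors exceeding $Z$.

Split $g_1$ and $g_2$ into dyadic ranges $(Q,2Q]$. The contribution of $g_2$ is negligible by \eqref{eq:crude}. For $g_1$, we have $|(\kappa_z\phi)*h*\gamma_1|\leq a_4$. Lemmas \ref{lem:bilinear} and \ref{lem:majorants} bound its contribution by
\[\ll\sum_Q\frac{\ell^3}{Q^{1/2}}\max_{y/4Q\leq y'\leq2y/Q}\|a_4^{[L/Q]}\|_{y'}\ll\ell^3z^{-1/2}\ell^{-B}\log Z=\ell^{-B-2}\log Z.\]
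Since $W(y)\geq\ell^{-B}$, this proves \eqref{eq:R}.
\end{proof}

We can now close the induction. Write $\pi(J)$ for the number of primes in $J$. For a block $J\subset(X,x]$, we have
\[\sum_{p\in J}c(p)=-s_Jb_J\pi(J)-b_J\sum_{p\in J}g(p)-2s_J\sum_{p\in J}\xi_p.\]
Therefore
\begin{equation}\label{eq:queue}
|G(x_J+H)|\leq\max(0,|G(x_J)|-K_J)+\rho_J,
\end{equation}
where
\[\rho_J:=|\pi(J)-K_J|+\Big|\sum_{p\in J}g(p)\Big|+2\Big|\sum_{p\in J}\xi_p\Big|+\int_J|\psi|.\]

Each of the first two terms is at most $\int_J|\alpha^{[L]}|+O(L)$ for a regular measure $\alpha$. By \eqref{eq:crude} with $\beta=\iota$, their squares sum to $O(Hx\ell^{-2B-6})$ over all blocks with $x_J<x$. The same is true of the third term, by Lemma \ref{lem:events}(3). For the fourth, we sum Lemma \ref{lem:psi} over $y=x/2^i$, using $W(x/2^i)\leq(1+i)^2W(x)$. Altogether, with $C_2$ absolute,
\[\Sigma:=\Big(\frac{3\ell}{H}\Big)^2\sum_{J\subset(X,x]}\rho_J^2\leq C_2\eta^2\frac{xW(x)^2}{H}.\]

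Consider the blocks with $x_J<x$. They satisfy $H/3\ell\leq K_J\leq H/\ell$. Call $J$ \emph{saturated} if $|G(x_J)|>K_J$. The first block is not saturated, and has $b_J=0$. If $J_1,\dots,J_r$ is a maximal run of saturated blocks, preceded by $J_0$, then \eqref{eq:queue} gives
\[\rho_{J_0}+\dots+\rho_{J_{r-1}}>K_{J_1}+\dots+K_{J_r}\geq rH/3\ell.\]
By Cauchy--Schwarz, there are thus at most $\Sigma$ saturated blocks in all. If $J$ follows an unsaturated block $I$, then \eqref{eq:queue} gives $b_J\leq3\ell\rho_I/H$. Hence $\sum_Jb_J^2\leq2\Sigma$.

Next, $b_J^2\pi(J)\leq2K_Jb_J^2+2(\pi(J)-K_J)^2/K_J$, as one sees by considering whether $\pi(J)\leq2K_J$. Since $\log p\leq3\ell$ throughout the stage, we conclude that
\[V(x)^2\leq V_0(x)^2+12C_2\eta^2W(x)^2+O(\ell^{-2B-4}).\]
We choose $\eta$ so that $12C_2\eta^2\leq1/2$. By \eqref{eq:F3}, we obtain $V(x)\leq W(x)$ once $j_0$ is large. This completes the induction and proves (1).

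On an unsaturated block $J\subset(X,x]$ with $\rho_J\leq H$, we have $|G|\leq4H$. There are at most $2\Sigma+1$ other blocks with $x_J<x$, which proves (2). Part (3) follows from \eqref{eq:flips}. \qed

\subsection{Proof of Theorem \ref{thm:optimal}}

We use the following case of \cite[Theorem 3.1(ii)]{TT}. There is an absolute $c_0\in(0,1)$ with this property. Suppose that $f$ is multiplicative, that $|f|\leq1$, and that
\[\sum_{p\leq X^2}\frac{1-\Re(f(p)\bar\chi(p)p^{-it})}{p}\geq\tfrac12\log\log X\]
for all $|t|\leq X^2$ and all $\chi$ of modulus at most $\log X$. Then, for distinct positive integers $h_1,h_2\leq(\log X)^{c_0}$,
\[\sum_{N<n\leq2N}f(n+h_1)f(n+h_2)\ll N(\log X)^{-c_0}\]
for all $N\in[X^{1/2},X]$ outside a set of logarithmic density $O((\log X)^{-c_0})$.

Suppose that $g$ satisfies \eqref{eq:random}, and let $f$ be as in the theorem. By partial summation, the sum of $f(p)\bar\chi(p)p^{-1-it}$ over $(\log X)^3<p\leq X^2$ is bounded, so the hypothesis holds for large $X$. Put $k=\lfloor(\log X)^{c_0/3}\rfloor$. Some $N$ is admissible for all distinct $h_1,h_2\leq k$ at once. As $f^2$ has mean value at least $6/\pi^2$, we get
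\[\sum_{N<n\leq2N}|S_f(n+k)-S_f(n)|^2\geq Nk/2.\]
Each term is at most $k^2$, so $\gg N/k$ of the terms are at least $k/4$. Hence $|S_f(n)|\geq\sqrt k/4$ for $\gg N/k$ integers $n\leq3N$. The theorem follows with $x=3N$ and $c=c_0/7$. \qed

\subsection{Obstructions}

We close with two limitations of the method.

First, Theorem \ref{thm:all} does not produce a completely multiplicative function with values $\pm1$. For such a function, an integer $ps^2$ with $p\in\mathcal{C}$ has no free prime factor, and we cannot rule out that a block contains many of these. This is the only obstacle. Suppose that, for every fixed $C$, only $O(H\ell^{-C})$ integers in each block are divisible by the square of a prime $p\geq M$. Then they can be discarded in Lemma \ref{lem:control}, and the proof of case (2) applies with $\kappa=1$.

Second, the argument of Lemma \ref{lem:cavity} loses a power of $\log x$ in each stage, which forces the stages, and hence the blocks, to be long. Section \ref{sec:log} avoids this loss, but only in mean square. We do not know whether Cram\'er's conjecture implies the existence of a non-pretentious completely multiplicative $f$ of modulus $1$ with $S_f(x)\ll(\log x)^C$ for every $x\geq2$.

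\end{document}
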